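# A short proof of the limit profile for the ASEP with one open boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Schmid showed that the ASEP on a segment with one open boundary has a GSE, GOE or Gaussian limit profile. They deduced this from He's limit theorem for the current on the half-line, using a Hecke algebra, Mallows elements and a hitting time estimate. We replace this deduction by two elementary lemmas on finite Markov chains. The lemmas give an explicit two-sided comparison between the distance to equilibrium and the distribution function of the current, valid for every length, time and choice of boundary rates.

## 1. Results

Fix $q\in(0,1)$ and $\alpha,\gamma>0$, and put $r=\gamma/\alpha$. The ASEP with one open boundary on $[N]=\{1,\dots,N\}$ is a Markov chain on words in $\{0,1\}^N$, where $1$ is a particle and $0$ is a hole. Particles jump to a vacant neighbouring site, at rate $1$ to the right and at rate $q$ to the left. Site $1$ is filled at rate $\alpha$ and emptied at rate $\gamma$. Let $\pi_N$ be the stationary law, and let

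$$d_N(t)=\max_{\eta}\big\|\mathbb P(\eta_t\in\cdot\mid\eta_0=\eta)-\pi_N\big\|_{\rm TV}.$$

Let $J_t$ be the number of particles at time $t$ in the same process on $\{1,2,\dots\}$, started empty. Our new result is the following inequality, which we prove from first principles.

**Theorem 1.** *For all $q\in(0,1)$, $\alpha,\gamma>0$, $t\ge0$ and integers $N,k\ge1$,*

$$\mathbb P(J_t<N-k)-\frac{rq^k}{1-q}\;\le\; d_N(t)\;\le\;\mathbb P(J_t<N+2k)+\frac{2q^k}{1-q}+rtq^N .$$

To identify the limit profile, we insert the known limit law of $J_t$. The effective density is the unique $\rho\in(0,1)$ with

$$\alpha(1-\rho)-\gamma\rho=(1-q)\rho(1-\rho).\tag{1}$$

Define $v,b,\chi,F_\rho$ and $a_\rho=b\,v^{-1-\chi}$ by the following table. Here $F_{\rm GSE}$ and $F_{\rm GOE}$ are the Tracy–Widom distribution functions, and $\Phi$ is the standard Gaussian one.

| | $v$ | $b$ | $\chi$ | $F_\rho$ | $a_\rho$ |
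|---|---|---|---|---|---|
| $\rho>\frac12$ | $\frac14$ | $2^{-4/3}$ | $\frac13$ | $F_{\rm GSE}$ | $2^{4/3}$ |
| $\rho=\frac12$ | $\frac14$ | $2^{-4/3}$ | $\frac13$ | $F_{\rm GOE}$ | $2^{4/3}$ |
| $\rho<\frac12$ | $\rho(1-\rho)$ | $\sqrt{\rho(1-\rho)(1-2\rho)}$ | $\frac12$ | $\Phi$ | $\frac{\sqrt{1-2\rho}}{\rho(1-\rho)}$ |

**Current theorem** (He [7, Theorem 1.1]; the case $\alpha=\frac12$, $\gamma=\frac q2$ is due to [3]). *If $\alpha>\gamma$, then for every $s\in\mathbb R$,*

$$\lim_{\tau\to\infty}\mathbb P\left(\frac{v\tau-J_{\tau/(1-q)}}{b\,\tau^{\chi}}\le s\right)=F_\rho(s).\tag{2}$$

This is the only result we quote, and it is also the starting point of He and Schmid. It concerns the half-line process alone and plays no part in the proof of Theorem 1. Together, the two results give the main theorem of [8].

**Theorem 2** (He and Schmid [8, Theorem 1.1]). *Let $q\in(0,1)$ and $\alpha>\gamma>0$. For every $c\in\mathbb R$,*

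$$\lim_{N\to\infty}d_N\left(\frac{N/v+c\,a_\rho N^{\chi}}{1-q}\right)=1-F_\rho(c).$$

**The window constant.** In place of $a_\rho$, equation (1.3) of the arXiv version of [8] prints $2^{-2/3}$ for $\rho\ge\frac12$ and $v^{-1/2}b^{-1}$ for $\rho<\frac12$. These constants do not match (2), which is quoted there with the same normalisation as here. Since $c$ is arbitrary, Theorem 2 also gives the limits at the printed times. They are $1-F_\rho(c/4)$ and $1-\Phi(c/(1-2\rho))$, respectively. Apart from this correction, the hypotheses and conclusion are those of [8].

### Previous work

Gantert, Nestoridi and Schmid [6] proved cutoff for this chain. Bufetov and Nejjar [4] found the limit profile on a closed segment by viewing the ASEP as a random walk on a Hecke algebra.

To my knowledge, the only previous proof of Theorem 2 is that of [8], which follows [4]. Besides (2), it uses the coloured ASEP, the type $BC$ Hecke algebra and its anti-involution, Mallows elements and their tail bounds, and a hitting time estimate from [6].

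Henriquez Bernal and Nejjar [9] recently treated the closed segment, with general initial data, without Hecke algebras. Their argument uses second class particles, overtaking bounds, a censoring inequality and hitting times. Their theorems do not cover an open boundary.

### What is new

Theorem 1 and the resulting proof of Theorem 2 are new. The proof needs no algebra, censoring inequality or hitting time estimate. It shows directly that the empty and full chains have coalesced at time $t$, up to a small error, when $J_t$ slightly exceeds $N$.

The tools are classical, and we prove what we use. The product measures below are Liggett's blocking measures [10]. Lemma 3 is the usual monotonicity of height functions, and our lower bound is essentially that of [8]. Marking second class particles according to a blocking measure is an idea of Ferrari, Kipnis and Saada [5] and Balázs and Seppäläinen [2]. Related overtaking estimates appear in [1, 9].

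We add two observations. First, the open boundary only deletes the leftmost mark, so the marks keep their product law. Second, the resulting coalescence on a long segment passes to $[N]$ by counting holes.

## 2. The coupling

Give each integer $x\ge1$ an independent Poisson clock, and give each ring an independent sign.

- Clock $1$ has rate $\alpha+\gamma$, and its signs are $+$ or $-$ with odds $\alpha:\gamma$. A $+$ ring sets site $1$ to $1$, and a $-$ ring sets it to $0$.
- Clock $x\ge2$ has rate $1+q$, and its signs are $+$ or $-$ with odds $1:q$. A $+$ ring sorts the letters at $x-1,x$ increasingly ($10\to01$), and a $-$ ring sorts them decreasingly ($01\to10$).

A word of length $n$ driven by clocks $1,\dots,n$ evolves as the ASEP on $[n]$. All chains below use the same clocks and signs. Random initial words are independent of them. We write $|\omega|$ for the number of particles of a word $\omega$, and $H(\omega)$ for its number of holes.

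Fix $L>N$. Let $\eta^0_t,\eta^1_t$ be the chains on $[N]$ started empty and full. Let $\xi^0_t,\xi^1_t$ be the chains on $[L]$ started empty and full.

Almost surely some clock does not ring during $[0,t]$, and no particle passes it. So $|\xi^0_t|=J_t$ for all large $L$. It therefore suffices to prove Theorem 1 with $|\xi_t^0|$ in place of $J_t$, and then let $L\to\infty$.

**Order.** Setting a letter and sorting a pair both preserve the coordinatewise order. Hence every chain on $[N]$, including a stationary one, stays between $\eta^0_t$ and $\eta^1_t$. This gives

$$d_N(t)\le\mathbb P(\eta^0_t\ne\eta^1_t).\tag{3}$$

**Product measures.** Let $\theta>0$. On words indexed by a finite interval of positive integers, let $\nu_\theta$ be the product measure with

$$\frac{\nu_\theta(\omega(i)=0)}{\nu_\theta(\omega(i)=1)}=\theta q^{\,i-1}.$$

A union bound gives

$$\nu_\theta\big(\omega(i)=0\text{ for some }i>m\big)\le\frac{\theta q^m}{1-q}.\tag{4}$$

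Given that the letters at $i-1,i$ differ, they read $01$ or $10$ with odds $1:q$, independently of the other letters. Hence:

$$\textit{sorting two adjacent letters, with a fresh sign of odds }1:q,\textit{ preserves }\nu_\theta.\tag{5}$$

When $\theta=r$, a ring of clock $1$ also preserves $\nu_\theta$. Thus $\pi_N$ is $\nu_r$ on $[N]$.

## 3. Two lemmas

**Lemma 3.** *Let $\eta_t$ and $\xi_t$ be chains on $[N]$ and $[L]$ such that $\eta_0$ is a prefix of $\xi_0$. Then $|\eta_t|\le|\xi_t|$ and $H(\eta_t)\le H(\xi_t)$ for all $t$.*

*Proof.* Fix a letter $a\in\{0,1\}$, and let $h_x(\omega)$ count the letters $a$ of $\omega$ at sites $\ge x$. We show that

$$h_x(\eta_t)\le h_x(\xi_t)\qquad\text{for }1\le x\le N+1.$$

The lemma is the case $x=1$. These inequalities hold at time $0$. The one for $x=N+1$ always holds, because its left side is $0$.

A ring of clock $x$ can change only $h_x$, so we need only consider $x\le N$. In both words, the ring replaces $h_x$ by

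$$\min(h_{x-1},\,h_{x+1}+1)\qquad\text{or}\qquad\max(h_{x-1}-1,\,h_{x+1}),$$

where the first argument is omitted if $x=1$. Which formula applies depends only on $a$ and the sign. Both formulas are nondecreasing in $h_{x-1}$ and $h_{x+1}$, so the inequalities persist. ∎

**Lemma 4.** *Let $\zeta_t$ be the chain on $[L]$ started from $\nu_\theta$. For every integer $m\ge0$,*

$$\mathbb P(\zeta_t\ne\xi^1_t)\le\mathbb P(|\xi^0_t|<m)+\frac{\theta q^m}{1-q}.$$

*Proof.* We have $\xi^0_t\le\zeta_t\le\xi^1_t$. Call a site a *discrepancy* if $\xi^0_t$ and $\xi^1_t$ differ there. At every other site, all three chains agree. Let $K_t$ be the number of these other sites. They include all sites occupied in $\xi^0_t$, so

$$K_t\ge|\xi^0_t|.$$

Label the discrepancies $K_t+1,\dots,L$ from left to right. Let the *mark* $w_t(i)$ be the letter of $\zeta_t$ at the discrepancy labelled $i$. Then $\zeta_t\ne\xi^1_t$ exactly when some mark is $0$.

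**Claim.** *Given the pair $(\xi^0_t,\xi^1_t)$, the word $w_t$ has law $\nu_\theta$ on $\{K_t+1,\dots,L\}$.*

This holds at time $0$, when $K_0=0$ and $w_0=\zeta_0$. Condition on the ring times of clocks $1,\dots,L$, but not on the signs, and use induction over the finitely many rings in $[0,t]$. Fix the pair just before a ring. The sign of that ring is independent of the past. There are three cases.

1. *Clock $x\ge2$ rings, and both $x-1$ and $x$ are discrepancies.* At these sites $\xi^0$ reads $00$ and $\xi^1$ reads $11$, so the pair is unchanged whatever the sign. The ring sorts two consecutive marks with a fresh sign. By (5), this preserves the law of $w$.

2. *Clock $x\ge2$ rings, and at most one of $x-1,x$ is a discrepancy.* If neither is, the three chains still agree at both sites afterwards. If one is, the other site holds a letter common to the three chains. Sorting sends that letter to the same site in all three, and the discrepancy takes the remaining site and keeps its mark. Either way, $K$ and $w$ are unchanged.

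3. *Clock $1$ rings.* If site $1$ is not a discrepancy, then $K$ and $w$ are unchanged. If it is, that discrepancy disappears. Then $K$ increases by one, the first mark is deleted, and all other marks keep their labels. Since $\nu_\theta$ is a product measure, the remaining marks have law $\nu_\theta$.

In cases 2 and 3, the new pair is determined by the old pair and the sign, so it reveals nothing further about $w$. Thus in every case, given the old and new pairs, the new word has law $\nu_\theta$ on the new set of labels. That set depends only on the new pair, which proves the claim.

By the claim and (4),

$$\mathbb P\big(\zeta_t\ne\xi^1_t\mid\xi^0_t,\xi^1_t\big)\le\frac{\theta q^{K_t}}{1-q}.$$

On the event $|\xi^0_t|\ge m$, the right side is at most $\theta q^m/(1-q)$. ∎

## 4. Proof of Theorem 1

**Lower bound.** Let $A=\{\omega\in\{0,1\}^N:|\omega|<N-k\}$. A word in $A$ has more than $k$ holes, so it has a hole at a site $>k$. By (4), $\pi_N(A)\le rq^k/(1-q)$. Lemma 3 gives $|\eta^0_t|\le|\xi^0_t|$. Therefore

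$$d_N(t)\ge\mathbb P(\eta^0_t\in A)-\pi_N(A)\ge\mathbb P(|\xi^0_t|<N-k)-\frac{rq^k}{1-q}.$$

**Upper bound.** Let $\zeta_t$ be as in Lemma 4, with $\theta=q^{-N-k}$. Consider the events

$$E_1=\{\zeta_0\text{ is empty on }[N]\},\qquad E_2=\{\zeta_t=\xi^1_t\},\qquad E_3=\{\xi^1_t=(\eta^1_t,1,\dots,1)\}.$$

On $E_1$, Lemma 3 applies to $\eta^0$ and $\zeta$. So on $E_1\cap E_2\cap E_3$,

$$H(\eta^0_t)\le H(\zeta_t)=H(\xi^1_t)=H(\eta^1_t).$$

Since $\eta^0_t\le\eta^1_t$, this forces $\eta^0_t=\eta^1_t$. By (3),

$$d_N(t)\le\mathbb P(E_1^c)+\mathbb P(E_2^c)+\mathbb P(E_3^c).$$

For $E_1$, the definition of $\nu_\theta$ gives

$$\mathbb P(E_1^c)\le\sum_{i=1}^N\frac1{\theta q^{i-1}}=\sum_{i=1}^Nq^{N+k+1-i}\le\frac{q^k}{1-q}.$$

For $E_2$, Lemma 4 with $m=N+2k$ gives

$$\mathbb P(E_2^c)\le\mathbb P(|\xi^0_t|<N+2k)+\frac{q^k}{1-q}.$$

For $E_3$, the identity $\xi^1_s=(\eta^1_s,1,\dots,1)$ holds at $s=0$. It can first fail only at a $-$ ring of clock $N+1$ that occurs while $\eta^1_s(N)=0$. The $-$ rings of this clock have rate $q$ and are independent of $\eta^1$. Also, $\eta^1_s$ lies above a stationary chain, so $\mathbb P(\eta^1_s(N)=0)\le rq^{N-1}$. Hence

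$$\mathbb P(E_3^c)\le q\int_0^t\mathbb P(\eta^1_s(N)=0)\,ds\le rtq^N.$$

Adding the three estimates gives the upper bound with $|\xi^0_t|$ in place of $J_t$. Letting $L\to\infty$ in both bounds completes the proof. ∎

## 5. Proof of Theorem 2

Put $\tau_N=N/v+c\,a_\rho N^\chi$ and $t_N=\tau_N/(1-q)$. For any sequence $j_N=o(N^\chi)$,

$$\frac{v\tau_N-(N+j_N)}{b\,\tau_N^\chi}\longrightarrow\frac{c\,a_\rho v^{1+\chi}}{b}=c.$$

Since $F_\rho$ is continuous, (2) gives $\mathbb P(J_{t_N}<N+j_N)\to1-F_\rho(c)$.

Apply Theorem 1 with $t=t_N$ and $k=\lceil\log N\rceil$. Both $q^k$ and $t_Nq^N$ tend to $0$, so both bounds tend to $1-F_\rho(c)$. ∎
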